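\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\dra}{\dashrightarrow}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}

\begin{document}

\title{Zariski dense orbits of skew-birational self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
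Let $g$ be a polarized endomorphism of a projective variety $B$ in characteristic $0$, and let $f:X\dra X$ be a rational self-map over $g$ which is birational on the fibers. Suppose that $g$ is nowhere flat (on $\P^1$ this excludes only the power, Chebyshev and Latt\`es maps), and that degrees grow at a smaller exponential rate along the fibers than on $B$. We prove that, away from a proper closed subset, every periodic subvariety dominating $B$ is pulled back from the largest invertible factor $Y$ of $f$. Hence an orbit avoiding this subset is Zariski dense if and only if its images in $B$ and in $Y$ are. This gives new cases of the Zariski dense orbit conjecture, with nonlinear fibers of any dimension. Over these bases, it extends the theorems of Ghioca and Xie on skew-linear maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

The ground field $k$ is algebraically closed of characteristic $0$. Varieties and subvarieties are irreducible. Let $f:X\dra X$ be a dominant rational map, defined on a dense open set $U$. A subvariety $V$ is \emph{$U$-regular} if the orbit of its generic point stays in $U$. In that case $f^n(V)$ is the closure of the $n$-th point of this orbit, and $V$ is \emph{periodic} if $f^m(V)=V$ for some $m\ge1$. We write $\deg f=[k(X):f^*k(X)]$.

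An endomorphism $g$ of a normal projective variety $B$ of positive dimension is \emph{$q$-polarized} if $g^*M\equiv qM$ for a very ample divisor $M$ and an integer $q\ge2$.

Let $\pi:X\to B$ be a surjective morphism of projective varieties whose general fiber is irreducible of dimension $N\ge1$. We say that $f:X\dra X$ is \emph{skew-birational} over $g$ if $\pi\circ f=g\circ\pi$ and $f$ maps the general fiber $X_t$ birationally onto $X_{g(t)}$. Its first relative dynamical degree is
$$\lambda(f|\pi)=\lim_{n\to\infty}\bigl((f^n)^*L\cdot L^{N-1}\bigr)^{1/n},$$
where $L$ is ample and the intersection is taken on the generic fiber. The basic example is
$$f(t,y)=(g(t),\varphi_t(y))\quad\text{on } B\times\P^N,$$
where $\varphi$ is a Cremona transformation over $k(B)$. If $\varphi$ is given by forms of degree $D$ in $y$, then $\lambda(f|\pi)\le D$.

The field $\bigcap_{n\ge0}(f^n)^*k(X)$ is the function field of a projective variety $Y$, and $f$ induces a birational self-map $f_Y$ of $Y$. We call the resulting map $\psi:X\dra Y$ the \emph{invertible factor} of $f$. Every semiconjugacy from $f$ to a birational map factors through $\psi$.

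\subsection{Zariski dense orbits}

Our motivation is the following conjecture, which goes back to Zhang \cite{Zha06}, Amerik and Campana \cite{AC08}, Amerik, Bogomolov and Rovinsky \cite{ABR11}, and Medvedev and Scanlon \cite{MS14}.

\begin{con}\label{con:zdo}
If a dominant rational map $f:X\dra X$ has no nonconstant invariant rational function, then some point of $X(k)$ has a well-defined, Zariski dense orbit.
\end{con}

Ghioca and Xie \cite{GX18} proved Conjecture~\ref{con:zdo} for the skew-linear maps $(t,y)\mapsto(g(t),A(t)y)$, assuming it for every birational model of $g$. Their proof rests on the action of the algebraic group $\mathrm{GL}_N$ on the fibers. We allow arbitrary birational maps on the fibers, where no such group is available. In exchange, the base must be ramified in an essential way.

\begin{defi}\label{def:flat}
A polarized endomorphism $h$ of $T$ is \emph{flat} if there is a function $\nu$ from the prime divisors of $T$ to $\{1,2,\dots,\infty\}$, equal to $1$ outside a finite set, such that $\nu(h(D))=\iota_D\,\nu(D)$ for all $D$. Here $\iota_D$ is the ramification index of $h$ along $D$.

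An \emph{invariant family} of $(B,g)$ is a subvariety of a Chow variety of $B$ whose members cover $B$, and whose general member is a proper subvariety (possibly a point) which a fixed iterate of $g$ maps onto another member. By Lemma~\ref{lem:families}, the least such iterate induces a polarized endomorphism of the normalization of the family. We call $g$ \emph{nowhere flat} if none of these endomorphisms is flat.
\end{defi}

\begin{rem}
On $\P^1$ the only invariant family is that of points. So $g$ is nowhere flat unless it is conjugate to $t^{\pm q}$, to a Chebyshev polynomial up to sign, or to a Latt\`es map \cite{Mil06}.

In higher dimension, periodic members are dense in every invariant family \cite{Fak03}. Thus $g$ is nowhere flat whenever some critical divisor has an infinite orbit and the periodic subvarieties of intermediate dimension are not Zariski dense. This holds for a generic endomorphism of projective space \cite{Fak14}.
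\end{rem}

Our first result determines which points have a dense orbit.

\begin{thm}\label{thm:orbits}
Let $g$ be a nowhere flat $q$-polarized endomorphism of $B$, and let $f:X\dra X$ be skew-birational over $g$ with $\lambda(f|\pi)<q$. There is a dense open set $U\subseteq X$, on which $f$ and $\psi$ are defined, with the following property. If the orbit of $x\in X(k)$ stays in $U$, then it is Zariski dense in $X$ if and only if the orbits of $\pi(x)$ and $\psi(x)$ are Zariski dense in $B$ and $Y$.
\end{thm}

Xie \cite{Xie25} introduced an \emph{adelic} form of Conjecture~\ref{con:zdo} for fields of finite transcendence degree over $\Q$. It asks for a nonempty adelic open set of points with dense orbit.

\begin{cor}\label{cor:zdo}
Let $f$ be as in Theorem~\ref{thm:orbits}.
\begin{enumerate}
\item[(i)] If the adelic conjecture holds for $g$ and for $f_Y$, then it holds for $f$.
\item[(ii)] If $B$ is a curve or a smooth surface and $\dim Y\le2$, then Conjecture~\ref{con:zdo} holds for $f$, whatever the dimension of $X$.
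\end{enumerate}
\end{cor}

For instance, let $\varphi$ be any Cremona transformation of $\P^N$ over $\overline{\Q}(t)$, and let $g$ be any nonflat rational function of larger degree. Then $(t,y)\mapsto(g(t),\varphi_t(y))$ has a dense $\overline\Q$-orbit, unless it is semiconjugate to a birational self-map of a variety of positive dimension.

Taking $f=g\times f_Y$ shows that the dependence on $Y$ is unavoidable. We do not prove Conjecture~\ref{con:zdo} in general, and we obtain nothing new for birational self-maps. We do not know whether Theorem~\ref{thm:orbits} remains true for flat $g$, or when $\lambda(f|\pi)\ge q$.

\subsection{Earlier work on Zariski dense orbits}

Conjecture~\ref{con:zdo} is a theorem over uncountable fields \cite{AC08}. Over $\overline\Q$, the difficulty is that countably many periodic subvarieties might contain all the algebraic points. Invariant hypersurfaces are controlled by the theorems of Cantat \cite{Can10} and of Bell, Rogalski and Sierra \cite{BRS10}, but these have no general analogue in higher codimension.

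In low dimension, the conjecture is known for polynomial maps of the plane \cite{Xie17}, for birational self-maps and endomorphisms of smooth projective surfaces \cite{Xie25}, and for cohomologically hyperbolic birational maps of threefolds \cite{MX}.

The results in arbitrary dimension use additional structure. Split maps are treated in \cite{MS14,Xie25}, and certain triangular maps in \cite{JSXZ}. A fixed point with multiplicatively independent multipliers is used in \cite{ABR11}. Algebraic groups are used for abelian and semiabelian varieties \cite{GS17,GS19}, for skew-linear maps \cite{GX18}, and for isotrivial systems \cite{KM}. The paper \cite{GX18} is the closest to ours. It allows any base but only linear fibers, so neither result contains the other.

\subsection{Invariant subvarieties}

Theorem~\ref{thm:orbits} follows from a description of the periodic subvarieties, which is a nonlinear counterpart of \cite[Theorem~2.1]{GX18}.

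\begin{thm}\label{thm:main}
Let $f$ be as in Theorem~\ref{thm:orbits}. There is a dense open set $U\subseteq X$, on which $f$ and $\psi$ are defined, with the following property. If $V$ is a $U$-regular periodic subvariety with $\pi(V)=B$, then $V\cap U$ is an irreducible component of $(\psi|_U)^{-1}(V_0)$, where $V_0=\overline{\psi(V\cap U)}$. In particular, if $Y$ is a point, then $V=X$.
\end{thm}

One open set works for all dimensions, degrees and periods, and the main difficulty is that the degree of $V$ is unknown. We show that the ramification of $g$ forces $V$ to be covered by rational curves whose degree is bounded independently of $V$. Curves of bounded degree generate a fibration of $V$ with fibers of bounded degree. Applying the same estimate to the base of this fibration, we find that its fibers dominate $B$. A bounded family of such fibers can only come from $Y$.

The external tools are weak positivity (due to Viehweg and Campana; see \cite{Fuj}), the duality theorem of \cite{BDPP13}, bend and break \cite{MM86}, and the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL95}. The use of the last one to bound the degree of a leaf is due to Hwang \cite{Hwa05}; see also \cite{HK03}.

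\subsection{Outline of the paper}

Section~\ref{sec:base} contains two lemmas on polarized endomorphisms. In Section~\ref{sec:curves} we produce curves of bounded degree and study the fibration they generate. The results stated above are proved in Section~\ref{sec:proofs}, which ends with a class of examples.

Until the end of Section~\ref{ss:main} we assume that $k$ is uncountable; Section~\ref{ss:prelim} explains why this is harmless. A point is \emph{very general} if it is generic over a countable algebraically closed field of definition of the objects under discussion.

\section{Polarized endomorphisms}\label{sec:base}

\subsection{Invariant families}

A very ample divisor $A$ on a projective variety induces a very ample \emph{Chow class} on each Chow variety of $j$-dimensional cycles. If a complete curve $C$ parametrizes a family $\sF$ of such cycles, the Chow class has degree $(A^{j+1}\cdot\sF)$ on $C$.

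\begin{lem}\label{lem:families}
Let $g$ be a $q$-polarized endomorphism of $B$. Let $T$ be the normalization of an invariant family preserved by $g^m$, and let $M_T$ be the Chow class on $T$.
\begin{enumerate}
\item[(a)] The map $g^m$ induces an endomorphism $h$ of $T$ with $h^*M_T\equiv q^mM_T$.
\item[(b)] The universal family $Z\subseteq T\times B$ is generically finite over $B$.
\item[(c)] For each $c$, only finitely many invariant families have the property that all $g$-iterates of a very general member have degree at most $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $G$ be a general member and $j=\dim G$. Since $\deg g^m(G)=\deg G$, we have $g^m_*G=q^{mj}g^m(G)$. Push-forward by $g^m$ and multiplication by $q^{mj}$ define morphisms $\alpha_1,\alpha_2$ from $T$ to one Chow variety. They pull the Chow class back to $q^{m(j+1)}M_T$ and $q^{mj}M_T$. So both are finite, and they have the same image. As $\alpha_2$ is the normalization of this image, $\alpha_1=\alpha_2\circ h$ for an endomorphism $h$ as required.

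(b) By noetherianity, there is an $s$ such that a general point $(G,t)\in Z$ is determined by $t$ and by the ideal of $G$ in $\sO_{B,t}/\mathfrak m_t^s$. Thus $Z$ maps birationally into a Grassmann bundle over an open subset of $B$. Where $g$ is \'etale, it acts linearly on the fibers of this bundle.

Suppose that a fiber of $Z\to B$ contains a curve through a very general point of $Z$. Its push-forwards under the iterates of $h\times g^m$ have constant Pl\"ucker degree. On a resolution of the generic fiber of $Z\to B$ the Pl\"ucker class is big, so a multiple of it exceeds $M_T$ by an effective divisor. Hence these push-forwards have bounded $M_T$-degree, contradicting (a).

(c) Fix $j$, and let $\sC$ be the closure of the union of the families in question which have $j$-dimensional members. The constructible map $G\mapsto g(G)$ has finite fibers and permutes these families. It therefore permutes the irreducible components of $\sC$, and these components are themselves invariant families. By (b), every invariant family of $j$-dimensional subvarieties has dimension $\dim B-j$. So each of our families is a component of $\sC$.
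\end{proof}

\subsection{Ramification of the iterates}

Let $h$ be an endomorphism of $T$ with $h^*M\equiv qM$, and let $b=\dim T$. The degree of a divisor $D$ is $(D\cdot M^{b-1})$, so that $\deg h^*D=q\deg D$.

\begin{lem}\label{lem:ram}
If the polarized endomorphism $h$ is not flat, there are a prime divisor $w$, positive integers $\iota_1<\iota_2$ and a number $\theta>0$ with the following property. For $i=1,2$ and all large $n$, the part of $(h^n)^*w$ formed by the components of multiplicity $\iota_i$ has degree at least $\theta q^n\deg w$.
\end{lem}

\begin{proof}
Let $\sP$ be the set of divisors $h^n(R)$, where $n\ge1$ and $R$ is a ramified prime divisor. For a prime divisor $w$, let $I(w)$ be the set of ramification indices of $h^n$ along $z$, for all $n\ge0$ and all $z\notin\sP$ with $h^n(z)=w$. If $z\notin\sP$, all the iterated pull-backs of $z$ are reduced. Hence each element of $I(w)$ occurs as a multiplicity on a fixed positive proportion of $(h^n)^*w$ for all large $n$. So we assume that $\#I(w)\le1$ for all $w$, and we show that $h$ is flat.

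Suppose that a ramified divisor $R$ has an infinite orbit $w_j=h^j(R)$. The backward orbit of $R$ is infinite, and it meets each forward orbit in a finite set because $R$ is not periodic. So it is not contained in $\sP$, and $I(w_j)$ contains an integer $\ge2$ for each $j\ge1$. For large $j$, the divisor $h^*w_{j+1}$ is reduced and $w_j$ is its only component in $\sP$. As $1\notin I(w_{j+1})$, we get $h^*w_{j+1}=w_j$. Then $\deg w_{j+1}=q^{-1}\deg w_j$ for all large $j$, which is absurd.

Thus $\sP$ is finite. Let $\nu(w)$ be the element of $I(w)$, or $\infty$ if $I(w)$ is empty. Then $\nu=1$ outside $\sP$, and $\nu(h(D))=\iota_D\nu(D)$ whenever $\nu(D)$ is finite. If $\nu(D)=\infty$, the backward orbit of $D$ lies in $\sP$. Being finite, it is totally invariant, so $\nu(h(D))=\infty$ as well.
\end{proof}

\section{Curves of bounded degree}\label{sec:curves}

\subsection{A uniform bound for the canonical class}

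The following proposition is the heart of the paper. Its constant $\tau$ depends neither on the variety $W$ nor on the iterate considered.

\begin{pro}\label{pro:key}
Let $h_0$ be a nonflat polarized endomorphism of $T$, with polarization $M$, and let $a,d>0$. There is a rational number $\tau>0$ with the following property.

Let $h$ be an iterate of $h_0$, with $h^*M\equiv qM$. Let $W$ be a smooth projective variety of dimension at most $d$, with a surjective morphism to $T$ and a dominant rational self-map $\phi$ lying over $h$. Let $H$ be a base point free divisor on $W$. Assume that:
\begin{enumerate}
\item[(i)] for all $n$, the fields $k(T)$ and $(\phi^n)^*k(W)$ are linearly disjoint over $(h^n)^*k(T)$;
\item[(ii)] every curve $C$ through a very general point of $W$ satisfies
$$(H\cdot\phi^n_*C)\le aq^n(M\cdot C)+o(q^n).$$
\end{enumerate}
Then $K_W+\tau H$ is not $\Q$-linearly equivalent to an effective divisor.
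\end{pro}

The obstacle is that the ramification of $h$ could be absorbed by multiple fibers of $W\to T$. We rule this out by comparing two branches of $h^{-n}$ with different ramification indices.

\begin{proof}
Let $w,\iota_1,\iota_2,\theta$ be given by Lemma~\ref{lem:ram} for $h_0$; they also work for $h$. Suppose that $0\ne s\in H^0(W,\ell(K_W+\tau H))$, where $\ell\tau\in\Z$. We will bound $\tau$ from below.

Let $W\xrightarrow{p}\Gamma\xrightarrow{\beta}T$ be the Stein factorization, and put $b=\dim T$ and $r=\dim W-b$. The map $\phi$ induces a finite endomorphism $h_\Gamma$ of $\Gamma$. Let $R_j$ be the dimension of the space of sections of $j(K_W+\tau H)$ on the generic fiber of $p$. As $R_j=O(j^r)$, we may replace $s$ by a power and assume that
\begin{equation}\label{eq:doubling}
R_{2\ell}\le2^{r+1}R_\ell .
\end{equation}
Let $\Sigma$ be the finite set of prime divisors of $\Gamma$ along which $\beta$ ramifies, or over whose generic point $p$ is not smooth. Degrees on finite covers of $T$ are computed with the pull-back of $M$. We freely remove closed subsets of codimension two from these covers, so that they become smooth and our maps to them become flat. This does not change any degree.

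Let $A$ be very ample on $W$, of degree $d_A$ on the generic fiber of $p$. Let $C$ be a very general complete intersection curve of class $M^{b-1}A^r$, and put $H_n=(\phi^n)^*H$. The curve $C$ avoids the indeterminacy locus of every $\phi^n$, and $(M\cdot C)=d_A(M^b)\deg\beta$. By (ii), for all large $n$,
\begin{equation}\label{eq:Xi}
\frac{(K_W+\tau H_n)\cdot C}{d_A}\le\Xi,\qquad
\frac{(K_{W/\Gamma}+\tau H_n)\cdot C}{d_A}\le\Xi,
\end{equation}
where $\Xi=2\tau aq^n(M^b)\deg\beta$. We fix such an $n$, also large enough for Step~2. It may depend on $W$ and $\tau$.

\smallskip
\emph{Step 1: two direct images.} Let $\gamma=h_\Gamma^n\circ\rho:\Gamma'\to\Gamma$ be the Galois closure of $h_\Gamma^n$, and compute degrees on $\Gamma'$ with $\rho^*M$. Let $p_0:W_0\to\Gamma'$ be a resolution of the base change of $W$ by $\gamma$. Let $p_1:W_1\to\Gamma'$ be the normalization of its base change by $\rho$. Then $\phi^n$ induces a dominant rational map $\Phi:W_1\dra W_0$ over $\Gamma'$. For $j\in\{\ell,2\ell\}$ put
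$$\sE_j=p_{0*}\sO\bigl(j(K_{W_0/\Gamma'}+\tau H)\bigr).$$
This sheaf has rank $R_j$. It does not depend on the resolution, so the Galois group of $\gamma$ acts on it.

The weak positivity theorem \cite[Theorem~1.1]{Fuj} says that, over a smooth projective base, the direct image of $j(K_{\mathrm{rel}}+\Delta)$ is weakly positive when $\Delta$ is a log canonical boundary and $j(K+\Delta)$ is Cartier. Apply it over a resolution of $\Gamma'$, with $j\Delta$ a general member of $|j\tau H|$. We obtain $\deg\sE_j\ge0$.

Let $\mathcal N$ be the pull-back of $K_{W/\Gamma}+\tau H_n$ to $W_1$. Pluricanonical forms on the smooth variety $W_0$ pull back under $\Phi$ to forms which are regular in codimension one. Moreover, $K_{W_1/\Gamma'}$ is the pull-back of $K_{W/\Gamma}$ minus the conductor. So $\Phi^*$ embeds $\sE_j$ in $p_{1*}\sO(j\mathcal N)$. Let $\sE_j'$ be the saturation of its image. We claim that
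$$\deg\sE_j'\le jR_j\,\Xi\deg\rho.$$
Indeed, take a general curve of class $(\rho^*M)^{b-1}$ in $\Gamma'$, and take $R_j$ general multisections of $p_1$ above it, each cut out by $r$ members of $|A|$. They have degree $d_A$ over the curve, and $\mathcal N$-degree at most $d_A\Xi\deg\rho$ by \eqref{eq:Xi}. On a common finite cover they become sections. Evaluation along these sections is generically injective on $\sE_j'$, and taking determinants proves the claim.

For a prime divisor $u$ of $\Gamma'$, let $c_j(u)$ be the length of $\sE_j'/\sE_j$ at the generic point of $u$. Then
$$\sum_uc_j(u)\deg u\le jR_j\,\Xi\deg\rho.$$
If $\rho(u)\notin\Sigma$, then $p_1^*u$ is a prime divisor. Let $x(u)\ge0$ be the order along it of the pull-back of
$$(\phi^n)^*s\in H^0(W,\ell(K_W+\tau H_n)),$$
viewed as a section of the pulled-back line bundle. By \eqref{eq:Xi}, we have $\sum x(u)\deg u\le\ell\,\Xi\deg\rho$. Therefore
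\begin{equation}\label{eq:xi}
\sum_{\rho(u)\notin\Sigma}\xi(u)\deg u\le3\,\Xi\deg\rho,\quad\text{where }\
\xi(u)=\frac{c_\ell(u)}{\ell R_\ell}+\frac{c_{2\ell}(u)}{2\ell R_{2\ell}}+\frac{x(u)}{\ell}.
\end{equation}

\smallskip
\emph{Step 2: choosing two branches.} Let $w'$ be a prime divisor of $\Gamma$ above $w$. Let $\iota(w')$ be the ramification index of $\beta$ along $w'$, and let $\epsilon=\epsilon(w')$ be the ramification index of the Galois cover $\gamma$ above $w'$. We say that a component $u$ of $\gamma^*w'$ has \emph{type $i$} if $\rho(u)\notin\Sigma$ and $h^n$ has index $\iota_i$ along $\beta\rho(u)$. In that case $h_\Gamma^n$ has index $\iota_i/\iota(w')$ along $\rho(u)$.

By (i), we have $\beta_*(h_\Gamma^n)^*w'=(h^n)^*\beta_*w'$. So the part of $(h_\Gamma^n)^*w'$ lying above the components of index $\iota_i$ has degree at least $\theta q^n\deg w'$. The divisors in $\Sigma$ appear in this part with multiplicity at most $\iota_i\deg\beta$, which is independent of $n$. As $n$ is large,
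$$\sum_{u\text{ of type }i\text{ above }w'}\epsilon\deg u\ \ge\ \tfrac12\,\theta q^n\deg\rho\,\deg w'\qquad(i=1,2).$$
In particular $\iota(w')\le\iota_1$, and hence $\sum_{w'}\deg w'\ge\deg\beta/\iota_1$. Comparing with \eqref{eq:xi}, we find one divisor $w'$, and divisors $u_1,u_2$ above it of types $1$ and $2$, such that
\begin{equation}\label{eq:eta}
\xi(u_i)\le\epsilon\eta,\qquad\text{where }\ \eta=12\tau a\iota_1(M^b)/\theta .
\end{equation}

\smallskip
\emph{Step 3: comparing the branches.} Let $S_j$ be the space of sections of $j(K_{W_0/\Gamma'}+\tau H)$ on the generic fiber of $p_0$. For $y\in S_j$, let $v_{u_i}(y)$ be the order of $\Phi^*y$ along $p_1^*u_i$, as a rational section of $j\mathcal N$. This is a valuation on the section ring, and it extends the valuation of $k(\Gamma')$ at $u_i$.

Choose a rational canonical form $\omega$ on $\Gamma$ with no zero or pole along $w'$. Then $\tilde s=s/\omega^\ell$ is a Galois invariant element of $S_\ell$. The form $(h_\Gamma^n)^*\omega$ vanishes to order $\iota_i/\iota(w')-1$ along $\rho(u_i)$, and $\rho$ has index $\epsilon\,\iota(w')/\iota_i$ along $u_i$. Thus
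$$v_{u_i}(\tilde s)=x(u_i)-\ell\epsilon\bigl(1-\iota(w')/\iota_i\bigr).$$
By \eqref{eq:eta}, it follows that
\begin{equation}\label{eq:kappa}
\kappa:=v_{u_1}(\tilde s)-v_{u_2}(\tilde s)\ \ge\ \ell\epsilon\,(1/\iota_1-1/\iota_2-\eta).
\end{equation}

Put $v_1=v_{u_1}$, and let $v_2$ be the transport of $v_{u_2}$ by a Galois element taking $u_2$ to $u_1$. Then $\kappa=v_1(\tilde s)-v_2(\tilde s)$. We now work over the local ring of $u_1$, with uniformizer $t$. The lattices $\Lambda_i(j)=\{y\in S_j:v_i(y)\ge0\}$ both contain the stalk $\Lambda(j)$ of $\sE_j$, with colength $c_j(u_i)$.

Multiply $\tilde s$ by a power of $t$ so that $v_1(\tilde s)=0$, and put $P=\tilde sS_\ell\subseteq S_{2\ell}$. Since the $v_i$ are valuations,
$$\Lambda_1(2\ell)\cap P=\tilde s\,\Lambda_1(\ell),\qquad
\Lambda_2(2\ell)\cap P=t^\kappa\tilde s\,\Lambda_2(\ell).$$
The signed index of the second lattice in the first is $\kappa R_\ell+c_\ell(u_1)-c_\ell(u_2)$. The second lattice contains $\Lambda(2\ell)\cap P$, so this index is at most $c_{2\ell}(u_1)$. By \eqref{eq:doubling} and \eqref{eq:eta},
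$$\kappa R_\ell\le c_{2\ell}(u_1)+c_\ell(u_2)\le(2^{r+2}+1)\,\ell\epsilon\eta R_\ell.$$
Together with \eqref{eq:kappa}, this gives
$$1/\iota_1-1/\iota_2\le(2^{d+2}+2)\eta.$$
This is a positive lower bound for $\tau$ which depends only on $(T,h_0,M)$, $a$ and $d$.
\end{proof}

\begin{cor}\label{cor:curves}
If moreover $H$ is big, then a very general point of $W$ lies on a rational curve of $H$-degree at most $4d/\tau$.
\end{cor}

\begin{proof}
The divisor $K_W+\frac\tau2H$ is not pseudo-effective, since otherwise $K_W+\tau H$ would be big. By \cite{BDPP13}, it has negative degree on a covering family of curves $C$. By \cite{MM86}, each point of such a curve lies on a rational curve of $H$-degree at most $2d\,(H\cdot C)/(-K_W\cdot C)\le4d/\tau$.
\end{proof}

\subsection{The fibration generated by curves of bounded degree}

The next lemma is a variant of results in \cite{HK03,Hwa05}. We include the argument.

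\begin{lem}\label{lem:fib}
Let $V$ be a subvariety of a projective space with $\dim V\le d$, and let $c\ge1$ be an integer. There is a dominant rational map $V\dra Q_c(V)$ with irreducible general fiber, such that the closure $F_c(x)$ of the fiber through a very general point $x$ has the following properties:
\begin{enumerate}
\item[(a)] it contains every subvariety of $V$ of degree at most $c$ through $x$;
\item[(b)] its very general point is joined to $x$ by a chain of at most $d$ curves of degree at most $c$, which meet at very general points of $V$;
\item[(c)] its degree is at most $(dc)^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sD$ be the smallest foliation tangent to all covering families of curves of degree at most $c$ on $V$. Put $G_0=\{x\}$. If a curve of degree at most $c$ through a very general point of $G_j$ is not contained in $G_j$, we move it along $G_j$ and sweep out a subvariety $G_{j+1}\supsetneq G_j$. After at most $d$ steps we reach a subvariety $G$ which contains all such curves through its very general points.

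By construction, $G$ lies in a leaf of $\sD$. Conversely, the local vector fields which generate $\sD$ are tangent to $G$, and hence so are their brackets. So $G$ is the closure of the leaf through $x$, and $\sD$ is defined by a rational fibration. This gives (b). It also gives (a), because a subvariety of degree at most $c$ through $x$ is covered by curves of degree at most $c$ through $x$.

For (c), put $F=F_c(x)$. The junction points in (b) are also very general in $F$. Let $y\in F$ be very general, let $C\subseteq F$ be a curve of degree at most $c$ through $y$, and let $s\in H^0(F,\sO(\ell))$ have multiplicity at least $\mu$ at $y$. We claim that $s$ has multiplicity at least $\mu-\ell c$ along $C$.

\'Etale locally near $y$, we can extend $C$ and $s$ to families $C_z\ni z$ and $s_z$, with $\operatorname{mult}_zs_z\ge\mu$. A derivative of $s_z$ of order $i<\mu-\ell c$ with respect to the parameter $z$ has multiplicity greater than $\ell c$ at $z$. It therefore vanishes on $C_z$. The incidence variety $\{(z,y'):y'\in C_z\}$ dominates the second factor, so the multiplicity of $s_z(y')$ along it is detected by derivatives in $z$ alone \cite[\S2]{EKL95}. Specializing to $z=y$ proves the claim.

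Applying the claim along the chains in (b), we see that a section with multiplicity greater than $\ell dc$ at $x$ is zero. Hence $h^0(F,\sO(\ell))\le\binom{\ell dc+e}{e}$, where $e=\dim F$. Letting $\ell\to\infty$ gives (c).
\end{proof}

We write $e(V,c)=\dim F_c(x)$. The fibers $F_c(x)$ increase with $c$.

\section{Invariant subvarieties and dense orbits}\label{sec:proofs}

In this section $f$ satisfies the hypotheses of Theorem~\ref{thm:orbits}, and $d=\dim X$.

\subsection{Preliminaries}\label{ss:prelim}

We will use the following fact several times.
\begin{equation}\label{eq:factor}
\text{A factor of a dominant self-map has degree at most that of the map.}
\end{equation}
To see this, let $\sigma$ be a $k$-endomorphism of a finitely generated field $K$ which preserves a subfield $E$, and let $E'$ be the algebraic closure of $E$ in $K$. Then $[E':\sigma E']=[E:\sigma E]$, and $E'$ is linearly disjoint from $\sigma K$ over $\sigma E'$. So $[K:\sigma K]\ge[E:\sigma E]$, with equality if $K/E$ is finite.

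Fix a very ample divisor $L$ on $X$ such that $L-\pi^*M$ is ample. We write $M$ for $\pi^*M$, and we measure degrees in $X$ with $L$. Siu's criterion \cite[Theorem~2.2.15]{Laz04} says that a difference $D_1-D_2$ of nef classes on an $n$-dimensional projective variety is big if $(D_1^n)>n(D_1^{n-1}\cdot D_2)$.

Since $\lambda(f|\pi)<q$, this criterion gives $m_0\ge1$ and $0<\lambda'<q^{m_0}$ such that $\lambda'L-(f^{m_0})^*L$ is big on the generic fiber of a resolution of the graph of $f^{m_0}$. After adding a multiple of $M$, this class is represented by an effective $\Q$-divisor. We choose a smooth dense open set $U_0\subseteq X$ which avoids the image of this divisor, and on which $f$ is \'etale, $(\pi,f)$ is injective and $\psi$ is smooth. We also require that $f_Y$ be defined on $\psi(U_0)$.

Every $U_0$-regular curve $C$ then satisfies $(L\cdot f^{m_0}_*C)\le\lambda'(L\cdot C)+a'(M\cdot C)$, for a constant $a'$. Iterating, we find $a_0$, independent of $C$, such that
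\begin{equation}\label{eq:height}
(L\cdot f^n_*C)\le a_0q^n(M\cdot C)+o(q^n)\qquad(n\to\infty,\ m_0\mid n).
\end{equation}

We call a subvariety $V$ meeting $U_0$ \emph{saturated} if $\ker d\psi_x\subseteq T_xV$ for general $x\in V$. As $\psi$ is smooth on $U_0$, this is equivalent to the conclusion of Theorem~\ref{thm:main} for $V$. A $U_0$-regular subvariety $V$ is saturated if and only if $f(V)$ is.

Let $\sV$ be the set of $U_0$-regular periodic subvarieties which dominate $B$ and are not saturated. We call a set of subvarieties \emph{dense} if their union is Zariski dense in $X$. To prove Theorem~\ref{thm:main} it suffices to show that $\sV$ is not dense, since we then obtain $U$ by removing from $U_0$ the closure of this union.

For this purpose we may enlarge $k$. The invariant families of $g$ do not change, by Lemma~\ref{lem:families}(c), and they remain nonflat. The distribution $\ker d\psi$ does not change either. Indeed, $k(Y)$ consists of the functions which are constant on the general fibers of every $f^n$, and a function with this property over a larger field is a family of such functions over $k$. So we may assume that $k$ is uncountable.

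\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}

Suppose that $\sV$ is dense. Let $e\ge0$ be the largest integer for which there are an integer $c$ and a proper closed set $X_0\subset X$ such that
$$e(V,c)\ge e\quad\text{for all }V\in\sV\text{ not contained in }X_0.$$
Fix such $c$ and $X_0$, and put $c_1=(dc)^d$. By the maximality of $e$, the set $\{V\in\sV:e(V,c')\le e\}$ is dense for every $c'$. Hence, for all $c'\ge c$ and all $J$, so is
$$\sV(c',J)=\{V\in\sV:\ e(V,c')\le e\ \text{ and }\ f^j(V)\not\subseteq X_0\text{ for }0\le j\le J\}.$$
If $V\in\sV(c',J)$ and $x\in V$ is very general, then $F_c(x)=F_{c'}(x)$, and this fiber has dimension $e$.

\begin{lem}\label{lem:invariant}
If $J$ and $c'$ are large enough, the following holds for every $V\in\sV(c',J)$. All iterates of a very general fiber of $V\dra Q_c(V)$ have degree at most $c_1$. Moreover, if $f^m(V)=V$, then $f^m$ induces a dominant rational self-map of $Q_c(V)$.
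\end{lem}

\begin{proof}
Let $\sS_J$ be the set of $U_0$-regular subvarieties $F$ of dimension $e$ such that $\deg f^j(F)\le c_1$ for $0\le j\le J$. The function $F\mapsto\deg f^j(F)$ is constructible on the subvarieties meeting the \'etale locus of $f^j$, and it can only decrease under specialization. So every $U_0$-regular subvariety in the closure of $\sS_J$, taken in the Chow variety, belongs to $\sS_J$. These closures decrease with $J$, and therefore stabilize. We choose $J$ so large that all iterates of each $F\in\sS_J$ have degree at most $c_1$.

Next choose $c'\ge c_1$ such that a $U_0$-regular curve $C$ has degree at most $c'$ whenever $\deg f^j(C)\le c$ for some $j\le J$. This is possible because such curves form a bounded family.

Let $V\in\sV(c',J)$, let $x\in V$ be very general, and let $j\le J$. We lift the chains of Lemma~\ref{lem:fib}(b) along $f^j:V\dra f^j(V)$. This shows that $f^j(F_{c'}(x))$ contains the fiber $F_c(f^j(x))$ of $f^j(V)$. That fiber has dimension at least $e$, since $f^j(V)\in\sV$ is not contained in $X_0$. So the two are equal, and $F_c(x)\in\sS_J$ by Lemma~\ref{lem:fib}(c).

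Thus all iterates of $F_c(x)$ have degree at most $c_1$. If $f^m(V)=V$, then Lemma~\ref{lem:fib}(a) gives
$$f^m(F_c(x))\subseteq F_{c_1}(f^m(x))=F_c(f^m(x)),$$
so $f^m$ descends to $Q_c(V)$.
\end{proof}

\begin{lem}\label{lem:horizontal}
After increasing $c'$, a general fiber $F$ of $V\dra Q_c(V)$ dominates $B$ for every $V\in\sV(c',J)$.
\end{lem}

\begin{proof}
Suppose that $\pi(F)\ne B$, and put $j=\dim\pi(F)$. Let $m$ be a period of $V$ divisible by $m_0$. By Lemma~\ref{lem:invariant}, the varieties $\pi(F)$ form an invariant family of $g$, and all their iterates have degree at most $c_1$. Let $T$ be the normalization of this family. By Lemma~\ref{lem:families}(c), it belongs to a finite list which is independent of $V$ and $c'$. By hypothesis, the endomorphism induced on it is not flat.

Let $W$ be a smooth projective model of $Q_c(V)$ admitting morphisms to $T$ and to the Chow variety of $X$. Let $\phi$ be the self-map of $W$ induced by $f^m$. Let $H$ be the pull-back of the Chow class of $L$; it is big and base point free. We check the hypotheses of Proposition~\ref{pro:key}.

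For (i), put $\sigma=(f^{mn})^*$, acting on $k(V)$, and let $Z$ be the universal family over $T$. Then $k(Z)=k(B)k(T)\subseteq k(V)$, and $k(Z)$ is finite over $k(B)$ by Lemma~\ref{lem:families}(b). The injectivity of $(\pi,f)$ on $U_0$ gives $k(V)=k(B)\cdot\sigma k(V)$, and hence $k(V)=k(Z)\cdot\sigma k(V)$. By \eqref{eq:factor},
$$[k(V):\sigma k(V)]\ge[k(Z):\sigma k(Z)]=\deg g^{mn}.$$
So equality holds, and $k(Z)$ is linearly disjoint from $\sigma k(V)$ over $\sigma k(Z)$. Since $k(Z)/k(T)$ is regular, $k(T)$ is linearly disjoint from $\sigma k(Z)$ over $\sigma k(T)$. It is therefore linearly disjoint from $\sigma k(V)$, which contains $\sigma k(W)$.

For (ii), let $C$ be the normalization of a curve through a very general point of $W$. Let $\sF_n\to C$ be the family of $e$-dimensional cycles of $X$ parametrized by $\phi^n|_C$. Then $(H\cdot\phi^n_*C)=(L^{e+1}\cdot\sF_n)$, and $f^{mn}$ induces a dominant map $\sF_0\dra\sF_n$ over $C$.

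Let $C'\subseteq\sF_0$ be a very general complete intersection of class $M^jL^{e-j}$, and let $\delta$ be the degree of a general fiber of $F\to\pi(F)$. By the projection formula, $C'$ has degree $\delta\deg\pi(F)\ge\delta$ over $C$, and $(M\cdot C')=\delta(M_T\cdot C)$. By Siu's criterion, $L$ minus $t$ times a fiber is big on $\sF_n$ whenever $0\le(e+1)c_1t<(L^{e+1}\cdot\sF_n)$. Intersecting with the image of $C'$ and using \eqref{eq:height}, we get
$$(H\cdot\phi^n_*C)\le\frac{(e+1)c_1}{\delta}\,(L\cdot f^{mn}_*C')\le(e+1)c_1a_0\,q^{mn}(M_T\cdot C)+o(q^{mn}).$$
This is (ii), with a constant independent of $V$, $m$ and $c'$.

Corollary~\ref{cor:curves} now gives an integer $c_2$, also independent of $V$, $m$ and $c'$, such that a very general point of $W$ lies on a curve of $H$-degree at most $c_2$. The fibers parametrized by this curve sweep out a subvariety of $V$ of dimension $e+1$ and degree at most $c_2$. By Lemma~\ref{lem:fib}(a), we have $e(V,c_2)>e$. This is impossible once $c'\ge c_2$.
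\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c'$ and $J$ as in Lemmas~\ref{lem:invariant} and~\ref{lem:horizontal}, and let $V\in\sV(c',J)$ have period $m$. The map $V\dra B\times Q_c(V)$ is dominant. If $\phi$ is the self-map of $Q_c(V)$ induced by $f^m$, then \eqref{eq:factor} gives
$$\deg g^m\cdot\deg\phi\le\deg(f^m|_V)\le\deg f^m=\deg g^m.$$
So $\phi$ is birational. By the multiplicativity of degrees, a very general fiber $F$ of $V\dra Q_c(V)$ satisfies
\begin{equation}\label{eq:full}
\deg(f^n|_F)=\deg f^n\quad\text{for all }n.
\end{equation}
Such an $F$ is not saturated, because $V$ is not.

As $V$ varies, these fibers form a dense set of subvarieties of degree at most $c_1$. Let $\sC$ be an irreducible component of their closure in the Chow variety, chosen so that its members cover $X$. Being saturated is a constructible condition, and so is \eqref{eq:full} for each fixed $n$. Hence a very general member of $\sC$ satisfies \eqref{eq:full} and is not saturated.

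For $x\in X$, let $\sC_x\subseteq\sC$ be the fiber of the universal family over $x$. If $x$ and $x'$ are very general and $f^n(x)=f^n(x')$, then \eqref{eq:full} shows that $\sC_x=\sC_{x'}$. So the field of definition of the generic fiber, which is a subvariety of $\sC_{k(X)}$, is contained in $(f^n)^*k(X)$ for every $n$. It is therefore contained in $k(Y)$.

In other words, for general $x$ the set $\sC_x$ depends only on $\psi(x)$. A general member of $\sC$ thus contains the fiber of $\psi$ through its general point, and so it is saturated. This contradiction shows that $\sV$ is not dense.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:orbits} and Corollary~\ref{cor:zdo}}

From now on, $k$ may be countable.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Let $U\subseteq U_0$ be as in Theorem~\ref{thm:main}, and suppose that the orbit of $x$ stays in $U$. If it is dense, so are its images in $B$ and $Y$.

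Conversely, suppose that both images are dense. The closures of the sets $\{f^n(x):n\ge n_0\}$ stabilize for large $n_0$. The irreducible components of the resulting closed set meet $U$, and $f$ permutes them cyclically. One of them dominates $B$ and one of them dominates $Y$. Since $g$ and $f_Y$ are dominant, each component dominates both. By Theorem~\ref{thm:main}, each component equals $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zdo}]
We use the following results of \cite{Xie25}, valid when $k$ has finite transcendence degree over $\Q$. The adelic topology refines the Zariski topology, and morphisms are continuous for it. On a variety, any two nonempty adelic open sets meet. The points whose orbit is well defined and stays in a given dense Zariski open set contain a nonempty adelic open set. Finally, the adelic conjecture holds for curves, for endomorphisms of smooth projective surfaces, and for birational self-maps of surfaces.

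Suppose that $f$ has no nonconstant invariant function. Then neither do $g$ and $f_Y$. Under the hypothesis of (i), each of the following conditions on $x$ holds on a nonempty adelic open set: the orbit of $x$ stays in $U$; the orbit of $\pi(x)$ is dense; the orbit of $\psi(x)$ is dense. Theorem~\ref{thm:orbits} applies on the intersection of these three sets, and this proves (i).

For (ii), we choose $x$ in the same way over an algebraically closed field of finite transcendence degree over which all the data are defined.
\end{proof}

\subsection{Maps with no invertible factor}

We finish with a criterion for $Y$ to be a point.

\begin{pro}\label{pro:example}
Let $g$ be a nonflat polynomial of degree $q$, with two fixed points $t_0,t_1\in\A^1$. Let $\varphi$ be an automorphism of $\A^N$ over $k[t]$, of degree less than $q$ in $y$. Suppose that $\varphi_{t_0}$ is the identity and that $\varphi_{t_1}$ has no nonconstant invariant rational function. Then the invertible factor of $f(t,y)=(g(t),\varphi_t(y))$ is a point. In particular, $f$ has a Zariski dense orbit.
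\end{pro}

\begin{proof}
The function $t$ is transcendental over $k(Y)$. Otherwise $f^*$ would have degree $1$ on the finite extension $k(Y)(t)$, contradicting \eqref{eq:factor}. So, for all but finitely many $z\in\A^1$, the order of vanishing along the fiber $\{t=z\}$ is trivial on $k(Y)$.

This property passes from $z$ to $g(z)$, because $f$ maps the fiber over $z$ onto the fiber over $g(z)$ and $f^*k(Y)=k(Y)$. As $g$ is not conjugate to a power map, every point of $\A^1$ has an infinite backward orbit. Hence the property holds for all $z$.

Restricting functions to the fibers over $t_0$ and $t_1$ now shows that $f_Y$ is a factor of both $\varphi_{t_0}$ and $\varphi_{t_1}$. The first forces $f_Y$ to be the identity, and the second then forces $Y$ to be a point. The last assertion follows from Corollary~\ref{cor:zdo}(ii).
\end{proof}

\begin{rem}
Every polynomial automorphism of $\A^N$ with Jacobian $1$ is joined to the identity by a polynomial family of automorphisms of no larger degree: use translations, conjugation by homotheties, and elementary matrices. So every such automorphism without invariant functions occurs as $\varphi_{t_1}$ in Proposition~\ref{pro:example}, whether or not Conjecture~\ref{con:zdo} is known for it.
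\end{rem}

\end{document}
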